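# Lusztig's new basis from closed walks on a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lusztig's theorem on the new basis of the Grothendieck group of unipotent representations. In the classical types, both the old and the new basis are indexed by closed walks on a half-line with a loop at its end. The bijection between them comes from the fixed point of a reflection of $\mathbb Z$. Triangularity comes from cancelling adjacent equal letters in a word. In the exceptional types, one formula and the triangle inequality extend the known basis for the Weyl group to the required basis.

## 1. The theorems

Let $c$ be a family of irreducible representations of an irreducible Weyl group, and let $\Gamma$ be the finite group attached to it in [L84]. Let $M=M(\Gamma)$ be the set of pairs $(x,\rho)$ up to conjugacy, where $x\in\Gamma$ and $\rho$ is an irreducible character of the centralizer $Z(x)$. This set indexes the unipotent representations attached to $c$. Let $M_0\subset M$ be the image of $c$, and let $\mathbf B_c$ be the basis of $\mathbb C[M_0]$ defined in [L19].

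Let $A$ be the non-abelian Fourier transform on $\mathbb C[M]$, recalled in §4. An element $f$ is *bipositive* if $f$ and $Af$ both have nonnegative real coefficients.

**Theorem 1** (Lusztig [L20, 0.1]). *There is a basis $\tilde{\mathbf B}_c$ of $\mathbb C[M]$ with the following properties.*

- **(I)** *Its elements are bipositive.*
- **(II)** *There is a unique bijection $m\mapsto\hat m$ from $M$ to $\tilde{\mathbf B}_c$ such that $m$ occurs in $\hat m$. It occurs with coefficient $1$.*
- **(III)** *The relation "$m'$ occurs in $\hat m$" generates a partial order with least element $(1,1)$. The transition matrix is integral and unitriangular.*
- **(IV)** *$(1,1)$ has coefficient $1$ in every $\hat m$.*
- **(V)** $\tilde{\mathbf B}_c\cap\mathbb C[M_0]=\mathbf B_c$.

The main case is that of the classical types, where Lusztig proves a more precise statement. We recall his definitions.

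Let $D\ge0$ be even and put $N=D+1$. Let $V$ be the $\mathbb F_2$-space with basis $e_1,\dots,e_D$ and the symplectic form for which $(e_i,e_j)=1$ exactly when $|i-j|=1$. For a nonempty integer interval $I\subset[1,D]$ put $e_I=\sum_{i\in I}e_i$. For a set $B$ of intervals, let $\langle B\rangle$ be the span of the $e_I$ with $I\in B$. Write $\Psi_B$ and $\psi_v$ for the characteristic functions of $\langle B\rangle$ and $\{v\}$.

The collection $\mathbf S_D$ is defined recursively. It consists of:

- the *primitive* sets $\{[r,N-r]:1\le r\le k\}$, for $0\le k\le D/2$;
- the sets $t_i(B')=\{[i,i]\}\cup\{\xi_i(I):I\in B'\}$, for $1\le i\le D$ and $B'\in\mathbf S_{D-2}$.

Here
$$
\xi_i[a,b]=\begin{cases}[a+2,b+2]&\text{if } i\le a,\\ [a,b+2]&\text{if } a<i\le b+1,\\ [a,b]&\text{if } b+1<i.\end{cases}
$$

Let $B^0$ and $B^1$ be the sets of intervals in $B$ of even and odd size. Let $B^0_j$ and $B^1_j$ be their subsets of intervals containing $j$. Let $\kappa\in\{0,1\}$ be the parity of $|B^0|$, and put $T(n)=n(n+1)/2$. Define
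$$
f_j(B)=|B^1_j|-|B^0_j|-\kappa,\qquad \epsilon(B)=\sum_{j=1}^D T(f_j(B))\,e_j\in V.
$$
Write $C\le B$ if $|C^0|<|B^0|$, or if $|C^0|=|B^0|$ and $f_j(C)\le f_j(B)$ for all $j$.

**Theorem 2** (Lusztig [L20, Theorems 1.17 and 1.21, and 1.22]).

- **(a)** *The map $\epsilon:\mathbf S_D\to V$ is a bijection, and $\le$ is a partial order.*
- **(b)** *Each $\langle B\rangle$ is isotropic and contains $\epsilon(B)$. If $\epsilon(C)\in\langle B\rangle$, then $C\le B$.*
- **(c)** *The $\Psi_B$ form a $\mathbb Z$-basis of the integer-valued functions on $V$, and*
$$\psi_{\epsilon(B)}\in\Psi_B+\sum_{C<B}\mathbb Z\,\Psi_C .$$

### Previous work

The original proof of Theorem 2 occupies [L20, 1.3–1.22]. It characterizes $\mathbf S_D$ by three axioms and proves that $\epsilon$ is injective by case analysis. It then determines the components of a graph on $V$ to show that the $\Psi_B$ span. Triangularity needs an eight-case operation $B\mapsto B[i]$ and a double induction.

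Lusztig later found the circular symmetry of the basis [L20a, L23b] and a description by even subsets and pairings [L23a]. In [L24] he simplified the operation $B[i]$, while taking bijectivity and triangularity from the earlier papers. An encoding by Dyck words appears in [Dy]. Lemma 3 below is a version of these reformulations, and I claim no novelty for the encoding.

In the exceptional types, [L20] lists the basis elements case by case. The list for $\Gamma=S_5$ contains an error, as noted in [L26]. That paper constructs a different basis, again case by case. It makes $A$ triangular, which Theorem 1 does not ask for, but it has one non-integral coefficient.

### What is new

The theorems are Lusztig's. The contribution is their proof.

- Lemma 1 inverts $\epsilon$ explicitly, and Lemma 2 proves triangularity directly, for the pointwise order on walks. Each proof is one paragraph. The axioms, the graph components, the spanning argument and the operation $B[i]$ are not needed.
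- Lemma 4 gives a uniform integral extension of $\mathbf B_c$ in the exceptional types, without computing any Fourier matrix.

No result of [L20] is used, and the proof of Theorem 2 cites nothing. Theorem 1 uses only the parametrization of families and the facts about $\mathbf B_c$ stated in §§3–4.

In the classical types our basis is exactly Lusztig's. In the exceptional types the uniform extension can differ from his, so an appendix also verifies his own list, with the necessary correction. The appendix is not needed for either theorem.

## 2. Proof of Theorem 2

### Words and walks

Send $v=\sum v_ie_i$ to the word $x=x_1\cdots x_N$ with $x_p=v_{p-1}+v_p\in\mathbb F_2$, where $v_0=v_N=0$. This identifies $V$ with the binary words of length $N$ having an even number of $1$s. The vector $e_{[p,q-1]}$ becomes the word with $1$s exactly at $p$ and $q$. The symplectic form becomes the dot product.

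Consider the graph with vertices $0,1,2,\dots$ and the following coloured edges:

- an edge of colour $n\bmod 2$ between $n-1$ and $n$, for each $n\ge1$;
- a loop of colour $0$ at the vertex $0$.

Each vertex lies on exactly one edge of each colour. So a starting vertex and a binary word determine a walk. Deleting two adjacent equal letters does not change its endpoint.

Let $\Omega$ be the set of closed walks $h=(h_0,\dots,h_N)$, where $h_0=h_N$ is arbitrary. Step $p$ goes from $h_{p-1}$ to $h_p$, and it is an up step, a down step or a loop. Let $w(h)$ be the word formed by the colours of the steps.

**Lemma 1.** *The map $w$ is a bijection from $\Omega$ onto $V$.*

*Proof.* Rename the vertices $0,1,2,3,4,\dots$ as $0,1,-1,2,-2,\dots$. A step of colour $a\in\{0,1\}$ then sends $z$ to $a-z$. Since $N$ is odd, following a word $x$ sends $z$ to $s(x)-z$, where
$$s(x)=x_1-x_2+x_3-\dots+x_N\in\mathbb Z .$$
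This map has a fixed point in $\mathbb Z$ exactly when $s(x)$ is even, that is, when $x\in V$. The fixed point $s(x)/2$ is then unique. ∎

We now return to the original names of the vertices.

### Brackets

Let $h\in\Omega$, and regard its steps as cyclically ordered. Since $N$ is odd, $h$ uses the loop, so it visits $0$. Read $h$ once around from a visit to $0$, writing "(" for each up step and ")" for each down step. The brackets are balanced, and the loops lie outside all brackets.

Pair the steps whose brackets match. Thus a step $n-1\to n$ is paired with the cyclically next step $n\to n-1$. Put
$$B(h)=\{[p,q-1]:\ p<q\text{ and steps }p,q\text{ are paired}\}.$$
Then
$$
\langle B(h)\rangle=\{x:\ x_p=x_q\text{ for each pair }\{p,q\},\ \ x_p=0\text{ for each loop step }p\}.\tag{1}
$$
This space is isotropic because the pairs are disjoint. It contains $w(h)$ because paired steps use the same edge and the loop has colour $0$.

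**Lemma 2.** *If $g,h\in\Omega$ and $w(g)\in\langle B(h)\rangle$, then $g_j\le h_j$ for all $j$.*

*Proof.* By (1) we may rotate both walks, so assume $h_0=0$. Let $g'$ be the walk that starts at $0$ and follows the word $x=w(g)$. Fix $j$. From $x_1\cdots x_j$, delete the letters at all pairs of $h$ contained in $[1,j]$, innermost pairs first. By (1), each deletion removes two adjacent equal letters, so the endpoint $g'_j$ is unchanged. What remains is the letters at the loop steps of $h$, followed by the letters at its $h_j$ unclosed up steps. The former are $0$s and keep the walk at $0$. Hence $g'_j\le h_j$. In particular $g'_N=0$, so $g'$ is closed, and $g'=g$ by Lemma 1. ∎

*Example.* The walk $h=(2,1,0,0,1,2)$ has word $01010$ and pairs $\{1,5\}$ and $\{2,4\}$. The other words in $\langle B(h)\rangle$ are $00000$, $10001$ and $11011$. Their walks are $(0,0,0,0,0,0)$, $(1,0,0,0,0,1)$ and $(0,1,0,0,1,0)$, and all three lie below $h$.

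Lemmas 1 and 2 already show that the $\Psi_{B(h)}$ form a unitriangular basis. It remains to match this with Lusztig's definitions.

**Lemma 3.** *We have $\mathbf S_D=\{B(h):h\in\Omega\}$. For $B=B(h)$,*
$$|B^0|=h_0,\qquad f_j(B)=h_j-h_0-\kappa,\qquad \epsilon(B)=w(h).$$

*Proof.* Say that $h$ has a *peak* at $i\in[1,D]$ if step $i$ is up and step $i+1$ is down. Such walks are exactly those obtained by inserting these two steps into a closed walk $h'$ of length $N-2$. The insertion creates the pair $\{i,i+1\}$ and keeps the old pairs, adding $2$ to each position $\ge i$. This is the definition of $t_i$, so $B(h)=t_i(B(h'))$.

In a walk with no peak, an up step at a position $i\le D$ must be followed by an up step. A loop is never followed by a down step. So the walks with no peak consist of $k$ down steps, $N-2k$ loops and $k$ up steps, for $0\le k\le D/2$. Their pairs are $\{r,N+1-r\}$ for $1\le r\le k$, so they give exactly the primitive sets. The first assertion follows by induction on $D$.

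Next take a pair $p<q$ and put $I=[p,q-1]$. Going cyclically from its up step to its down step, one passes an even number of other steps. There are two cases.

- If the up step is $p$, then $|I|$ is odd, and the bracket is open exactly at the times $j\in I$.
- If the up step is $q$, then $|I|$ is even because $N$ is odd, and the bracket is open exactly at the times $j\notin I$.

Since $h_j$ is the number of brackets open at time $j$,
$$h_j=|B^1_j|+|B^0|-|B^0_j|\qquad(0\le j\le N).$$
This gives the first two formulas.

Finally, put $f_j=h_j-h_0-\kappa$ for all $0\le j\le N$. Then $T(f_0)=T(f_N)=T(-\kappa)=0$. So for every $p$, the $p$-th letter of $\epsilon(B)$ is $T(f_{p-1})+T(f_p)\bmod 2$. For a loop this is $0$. For a step between $n-1$ and $n$, the identity $T(m)-T(m-1)=m$ shows that it is $n-h_0-\kappa\equiv n\pmod 2$. In both cases it is the colour of the step. ∎

**Proof of Theorem 2.** The map $h\mapsto B(h)$ is onto $\mathbf S_D$, and its composite with $\epsilon$ is the bijection $w$. So both maps are bijections.

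By Lemma 3, $B(g)\le B(h)$ means that either $g_0<h_0$, or $g_0=h_0$ and $g_j\le h_j$ for all $j$. This is a partial order, which proves (a). It holds whenever $g\le h$ pointwise, so (1) and Lemma 2 give (b).

By (b), the matrix expressing the $\Psi_B$ in terms of the $\psi_{\epsilon(C)}$ is integral and unitriangular for $\le$. Hence so is its inverse, which proves (c). ∎

*Remark.* If $g\le h$ pointwise, every loop step of $h$ is a loop step of $g$, so $|B(g)|\le|B(h)|$. Thus Lemma 2 also gives the monotonicity theorem of [L24]: $\epsilon(C)\in\langle B\rangle$ implies $\dim\langle C\rangle\le\dim\langle B\rangle$.

## 3. Theorem 1 in the classical types

We begin with an observation valid in all types. Suppose that the elements $\hat m$ are integral and unitriangular for some partial order on $M$, and that they satisfy (IV). Then they form a basis satisfying (II) and (III).

Indeed, another bijection as in (II) gives a permutation $\pi$ of the finite set $M$ with $m\le\pi(m)$ for all $m$, so $\pi$ is the identity. The relation generated in (III) is contained in the given order, so it is a partial order. By (IV), its least element is $(1,1)$.

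In the classical types, [L84] identifies $M$ with $V$ for some even $D$, with $D=0$ when $|c|=1$. The element $(1,1)$ becomes $0$, and $A$ has matrix $2^{-D/2}(-1)^{(v,v')}$. Take $\tilde{\mathbf B}_c=\{\Psi_B:B\in\mathbf S_D\}$.

The function $A\Psi_B$ is a positive multiple of the characteristic function of $\langle B\rangle^\perp$, which gives (I). Property (IV) says that $0\in\langle B\rangle$. Theorem 2 and the observation give (II) and (III).

For (V) we recall the definitions in [L19, §§1–2]. The basis $\mathbf B_c$ consists of the $\Psi_B$ with $B$ obtained from an empty set by operations $t_i$. Inserting a peak does not change $h_0$, so by the proof of Lemma 3 these are the sets $B(h)$ with $h_0=0$.

The set $M_0$ is $\{v:u(v)=0\}$. Here $u(v)$ is a sum over the maximal intervals $[a,b]$ in the support of $v$. An interval contributes $1$ if $a$ is even and $b$ is odd, $-1$ if $a$ is odd and $b$ is even, and $0$ otherwise. The word of $v$ has its $1$s at the positions $a$ and $b+1$, so $u=-s/2$.

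By the proof of Lemma 1, $w(h)\in M_0$ therefore holds exactly when $h_0=0$. By Lemma 2, $\langle B(h)\rangle\subset M_0$ also holds exactly when $h_0=0$. This proves (V). ∎

## 4. Theorem 1 in the exceptional types

Extend the notation $(x,\rho)$ linearly in $\rho$. By definition, the coefficient of $(y,\tau)$ in $A(x,\rho)$ is
$$
\frac1{|Z(x)||Z(y)|}\sum_{g:\ gyg^{-1}\in Z(x)}\rho(gyg^{-1})\,\overline{\tau(g^{-1}xg)}.\tag{2}
$$

As is standard, view $\mathbb C[M]$ as the space of conjugation-invariant functions on commuting pairs in $\Gamma$. The element $(x,\rho)$ is the function $f$ with $f(x,\cdot)=\rho$, and with $f(a,\cdot)=0$ for $a$ not conjugate to $x$. Grouping the terms of (2) by $a=g^{-1}xg$ turns (2) into
$$
\frac1{|Z(y)|}\sum_{a\in Z(y)}f(a,y)\,\overline{\tau(a)}.\tag{3}
$$
In other words, $(Af)(a,b)=f(b,a)$.

The next lemma generalizes Lusztig's example for a $5$-cycle [L20, 3.3].

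**Lemma 4.** *Let $\Gamma$ be any symmetric group. Let $x\in\Gamma$, and let $\lambda$ be a linear character of a subgroup $H\subset Z(x)$. Then*
$$(x,\operatorname{Ind}_H^{Z(x)}\lambda)+(1,\operatorname{Ind}_H^\Gamma1)$$
*is bipositive.*

*Proof.* The element itself has nonnegative coefficients. Let $f$ be its first summand. By (2) and the formula for an induced character, the coefficient of $(y,\tau)$ in $Af$ is
$$
\alpha=\frac1{|H||Z(y)|}\sum_{g:\ gyg^{-1}\in H}\lambda(gyg^{-1})\,\overline{\tau(g^{-1}xg)}.
$$
For the second summand we get the same sum with every term replaced by $\tau(1)$. That coefficient is at least $|\alpha|$, so it suffices to show that $\alpha$ is real.

Two commuting permutations are simultaneously conjugate to their inverses. To see this, identify each orbit of the abelian group they generate with a quotient of that group, and apply inversion on each orbit. Hence
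$$f(a^{-1},y)=f(a,y^{-1})=\overline{f(a,y)}.$$
The terms for $a$ and $a^{-1}$ in (3) are therefore complex conjugates, and $\alpha$ is real. ∎

In the exceptional types, $\Gamma=S_n$ with $n\le5$. Property (V) prescribes the elements $\hat m$ for $m\in M_0$. We use the following facts from the earlier paper [L19, 3.2–3.8 and Theorem 0.7].

- The set $M_0$ contains every $(1,\rho)$ except possibly $(1,\mathrm{sgn})$.
- The elements of $\mathbf B_c$ are bipositive. They are given by the rows of an explicit integral unitriangular matrix whose $(1,1)$-column consists of $1$s.

If $(1,\mathrm{sgn})\notin M_0$, put $\widehat{(1,\mathrm{sgn})}=(1,\mathrm{reg})$, where $\mathrm{reg}$ is the regular character. This is bipositive by Lemma 4 with $x=1$ and $H=1$.

Now let $(x,\rho)\notin M_0$ with $x\ne1$. Since $n\le5$, the group $Z(x)$ is abelian or dihedral of order $8$ or $12$. So $\rho$ is induced from a linear character of a subgroup $H$, namely $Z(x)$ itself or its cyclic subgroup of index $2$. Put
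$$\widehat{(x,\rho)}=(x,\rho)+(1,\operatorname{Ind}_H^\Gamma1).$$

Lemma 4 gives (I), and Frobenius reciprocity gives (IV). None of the added elements lies in $\mathbb C[M_0]$, which gives (V). Order $M$ with $M_0$ first, as in [L19], then $(1,\mathrm{sgn})$ if it is missing, then the rest. The matrix is integral and unitriangular, so (II) and (III) follow from the observation in §3. This completes the proof of Theorem 1. ∎

## Appendix. Lusztig's own list in the exceptional types

We verify (I)–(V) for the list in [L20, 3.5–3.8], with three elements corrected. This also gives a basis of the form described in [L20, 0.2].

For $H\lhd H'\subset\Gamma$, Lusztig's map $\mathbf s_{H,H'}:\mathbb C[M(H'/H)]\to\mathbb C[M(\Gamma)]$ is pullback followed by induction:
$$
(\mathbf s_{H,H'}f)(a,b)=\frac1{|H'|}\sum_{g:\ gag^{-1},\,gbg^{-1}\in H'}f(gag^{-1}H,\ gbg^{-1}H).
$$
It commutes with $A$, since $A$ swaps the arguments. Pullback and induction take characters to characters, so it preserves nonnegative integrality of coefficients. It preserves the coefficient of $\mathbf 1=(1,1)$ by Frobenius reciprocity.

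Let $g_2$ be a transposition, $g_2'$ a double transposition, and $g_k$ an element of order $k$ for $k\ge3$. Let $\sigma$ be the sign character of $S_2$. Let $\theta,\iota,\zeta$ run over the faithful linear characters of the cyclic groups $C_3,C_4,C_5$. For $S_2,S_3,S_4,S_5$ respectively, put
$$
\begin{aligned}
\Lambda&=(g_2,\sigma)+\mathbf 1,\\
\Lambda_\theta&=(g_3,\theta)+(g_2,\chi)+\mathbf 1,\\
\Lambda_\iota&=(g_4,\iota+\iota^2)+(g_3,1)+(1,\wedge^2\mathrm{std})+\mathbf 1,\\
\Lambda_\zeta&=(g_5,\zeta)+(1,\operatorname{Ind}_{C_5}^{S_5}1).
\end{aligned}
$$
Here $\mathrm{std}$ is the reflection representation, $\chi=\sigma$ in type $E$, and $\chi=1$ otherwise.

The last element is bipositive by Lemma 4. The first three are symmetric functions on commuting pairs, hence fixed by $A$. To check this, note that a pair $(g,g^{\pm1})$ is conjugate to its transpose. The other pairs are covered as follows.

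- $\Lambda$ and $\Lambda_\theta$ equal $1$ when either argument is $1$.
- $\Lambda_\iota$ vanishes when either argument is an involution. It equals $1$ at $(1,g_3)$ and $(g_3,1)$, and $2$ at $(1,g_4)$ and $(g_4,1)$.

Put $K=\langle(12),(34)\rangle$, $\Delta=Z((12)(34))$ and $P=S_3\times S_2$. Let $r$ be the irreducible character of $\Delta$ of degree $2$, and let $\eta$ be its linear character with kernel $C_4$.

The list for $S_n$ consists of $\mathbf B_c$ and those elements below for which $H'$ lies in $S_n$. By the preceding remarks, all of them satisfy (I) and (IV). Each element is supported on the class $x$ of its row and on the classes of earlier rows.

| $x$ | $Z(x)$ | Elements $f$ | Characters $f(x,\cdot)$ |
|---|---|---|---|
| $1$ | $S_n$ | $\mathbf s_{1,1}\mathbf 1$ | $\mathrm{reg}$ |
| $g_2$ | $S_2\times S_{n-2}$ | $\mathbf s_{1,P}(\mathbf 1\boxtimes\Lambda)$; $\mathbf s_{1,K}(\Lambda\boxtimes\mathbf 1)$; $\mathbf s_{1,S_2}\Lambda$ | $\sigma\boxtimes1$; $\sigma\boxtimes\operatorname{Ind}_{S_2}^{S_{n-2}}1$; $\sigma\boxtimes\mathrm{reg}$ |
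| $g_2'$ | $\Delta$ | $\mathbf s_{S_2,K}\Lambda$; $\mathbf s_{1,K}(\Lambda\boxtimes\Lambda)$ | $r$; $\mathrm{sgn}+\eta$ |
| $g_3$ | $C_3\times S_{n-3}$ | $\mathbf s_{1,P}(\Lambda_\theta\boxtimes\mathbf 1)$; $\mathbf s_{1,S_3}\Lambda_\theta$ | $\theta\boxtimes1$; $\theta\boxtimes\mathrm{reg}$ |
| $g_6$ | $C_3\times S_2$ | $\mathbf s_{S_3,P}\Lambda$; $\mathbf s_{S_2,P}\Lambda_\theta$; $\mathbf s_{1,P}(\Lambda_\theta\boxtimes\Lambda)$ | $1\boxtimes\sigma$; $\theta\boxtimes1$; $\theta\boxtimes\sigma$ |
| $g_4$ | $C_4$ | $\mathbf s_{K,\Delta}\Lambda$; $\mathbf s_{1,S_4}\Lambda_\iota$ | $\iota^2$; $\iota+\iota^2$ |
| $g_5$ | $C_5$ | $\mathbf s_{1,S_5}\Lambda_\zeta$ | $\zeta$ |

The first row is omitted if $(1,\mathrm{sgn})\in M_0$. For $x\ne1$, the tables of [L84] show that $(x,\rho)\in M_0$ exactly when $x$ acts trivially in $\rho$ and $(x,\rho)\ne(g_2',\eta)$.

Read the last column in order. Each entry contains exactly one constituent that is neither in $M_0$ nor already seen, and contains it once. These constituents exhaust $M\setminus M_0$. This gives unitriangularity, and hence (II), (III) and (V).

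**The correction.** The arXiv text of [L20] uses only one of the four elements $\Lambda_\zeta$. In place of the other three it has elements $f$ with $f(g_5,\cdot)=\zeta+\zeta^2$ and $f(1,g_5)=2$. These are not bipositive. Indeed, write $\zeta(g_5)=\omega^l$ with $\omega=e^{2\pi i/5}$, and take $\tau(g_5)=\omega^{-1/l}$, with exponents in $\mathbb F_5$. By (3), the coefficient of $(g_5,\tau)$ in $Af$ is
$$
\frac15\Big(2+\sum_{k\in\mathbb F_5^\times}\big(\omega^{k+1/k}+\omega^{k+2/k}\big)\Big)=\frac{5-3\sqrt5}{10}<0 .
$$

## References

[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, Princeton University Press, 1984.

[L19] G. Lusztig, *A new basis for the representation ring of a Weyl group*, Represent. Theory 23 (2019), 439–461; arXiv:1805.03770.

[L20] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, Represent. Theory 24 (2020), 178–209; arXiv:1907.01401.

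[L20a] G. Lusztig, *Fourier transform as a triangular matrix*, Represent. Theory 24 (2020), 470–482.

[L23a] G. Lusztig, *On bases of certain Grothendieck groups*, Bull. Inst. Math. Acad. Sin. (N.S.) 18 (2023), 105–131; Part II, arXiv:2307.01950.

[L23b] G. Lusztig, *Families of isotropic subspaces of a symplectic $\mathbb Z/2$-vector space*, arXiv:2307.09453.

[L24] G. Lusztig, *A monotonicity property for the new basis of $\mathbb C[(\mathbb Z/2)^D]$*, arXiv:2407.20953.

[L26] G. Lusztig, *On the new bases attached to Weyl groups of exceptional type*, arXiv:2609.04089.

[Dy] *Symplectic $\mathbb F_2$-vector spaces and Dyck words*, arXiv:2608.14879.
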